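\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{assS}{Assumption $\mathrm{(S_{a,p,q})}$}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the convergence of recursive procedures\\
for the invariant measure of a L\'evy driven SDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Panloup's theorems on the almost sure convergence of the weighted empirical measures of decreasing step Euler schemes for L\'evy driven SDEs. Tightness is deduced from the Lyapunov inequality alone, by a reflected sum and Minkowski's inequality. The exact scheme and the two approximate schemes are treated together. The argument needs fewer assumptions than the original one and gives convergence for more functions. For the scheme stopped at its first jump, one case of the published statement requires an additional condition: we supply it, and we show by an example that the statement is false without it.
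\end{abstract}

\section{Introduction}

\subsection{Objectives}

Panloup \cite{P} proved that the invariant measure of a stochastic differential equation (SDE) driven by a L\'evy process can be computed by averaging along one path of an Euler scheme with decreasing step. His results allow a weak mean-reversion and a noise with few moments, and they cover three schemes, called (A), (B) and (C). Our purpose is to give a simpler proof of his main results, Theorems 2 and 3 of \cite{P}.

We keep the Lyapunov assumption of \cite{P}, with the same constants, and we use no lemma of that paper. Apart from textbook facts on martingales and L\'evy processes, our only tool is the Echeverr\'ia--Weiss criterion for invariance, on which \cite{P} also relies.

\subsection{The equation}

Let $\pi$ be a L\'evy measure on $\R^l$ and let $Z$ be the L\'evy process such that $\E\{e^{i\langle\zeta,Z_t\rangle}\}=e^{t\psi(\zeta)}$, where
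\begin{equation}\label{psi}
\psi(\zeta)=\int\bigl(e^{i\langle\zeta,y\rangle}-1-i\langle\zeta,y\rangle1_{\{|y|\le1\}}\bigr)\pi(dy).
\end{equation}
Given an independent $l$-dimensional Brownian motion $W$, we study the SDE in $\R^d$
\begin{equation}\label{sde}
dX_t=b(X_{t^-})\,dt+\sigma(X_{t^-})\,dW_t+\kappa(X_{t^-})\,dZ_t,
\end{equation}
whose coefficients are continuous and grow at most linearly. Its generator is
\begin{align*}
Af(x)={}&\langle\nabla f,b\rangle(x)+\tfrac12\Tr(\sigma^*D^2f\sigma)(x)\\
&+\int\bigl(f(x+\kappa(x)y)-f(x)-\langle\nabla f(x),\kappa(x)y\rangle1_{\{|y|\le1\}}\bigr)\pi(dy).
\end{align*}
A probability is called \emph{invariant} if it is the marginal law of a stationary weak solution of \eqref{sde}. For locally Lipschitz coefficients, this is the usual invariance under the transition semigroup.

\subsection{Background}

The procedure is due to Lamberton and Pag\`es \cite{LP1,LP2}, who studied Brownian diffusions. It was extended to L\'evy noise in \cite{P}, and Pag\`es and Rey \cite{PR1,PR2} later gave an abstract version for Feller processes. We follow the general plan of these works: a Lyapunov inequality for a function $V^p$, then tightness, then identification of the limits through the generator.

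In \cite{P}, tightness comes from a law of large numbers for the martingale part of $V^{p/s}$ along the scheme, with $s\in(1,2]$. This requires a second family of estimates, for the increments of $V^{p/s}$, and it restricts the steps and the weights when $s<2$. In \cite{PR1,PR2} the same requirements appear as ``growth control'' and ``step weight'' hypotheses, to be checked for each scheme.

For a homogeneous chain with geometric drift, $PV\le\rho V+C$ with $\rho<1$, it is known that the drift condition by itself bounds the averages of $\sqrt V$ almost surely; see Bena\"im and Hurth \cite[Corollary 4.23]{BH}. This is the closest antecedent we know of Lemma \ref{key} below, which allows vanishing steps, a weak drift and any exponent $1/s<1$.

\subsection{What is simplified}

First, we never estimate the increments of $V^{p/s}$. We add to this function a reflected version of the sum that has to be bounded, and we apply Minkowski's inequality. The reflection is Lindley's recursion \cite{L}, whose use for controlling time averages is familiar from the virtual queues of network optimization \cite{N}. The resulting Lemma \ref{key} replaces Lemmas 1 and 5 and Corollary 1 of \cite{P}.

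Second, the Lyapunov inequality is obtained by taking expectations in a deterministic inequality (Lemma \ref{taylor}). Independence of small and big jumps, which fails for Scheme (C), is not used.

Third, to identify the limits we show that the discrete generators are uniformly bounded on smooth test functions. Convergence on compact sets is then enough, and it can be read from characteristic functions. Neither It\^o's formula nor the Skorokhod representation is needed, and the approximate schemes require no separate proof.

\subsection{The procedures}

Let $(\gamma_n)$ and $(\eta_n)$ be positive sequences with $\gamma_n\to0$, $\Gamma_n=\sum_{k\le n}\gamma_k\to\infty$ and $H_n=\sum_{k\le n}\eta_k\to\infty$. Let $u_n\in[0,1)$ tend to $0$. We write $\psi_n$ for the integral \eqref{psi} restricted to $\{|y|>u_n\}$, and $Z^n$ for the L\'evy process with exponent $\psi_n$. When $u_n>0$, $T^n$ is its first jump time. The three schemes correspond to the choices
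\[
\text{(A)}\ \ u_n=0,\ \tau_n=\gamma_n;\qquad
\text{(B)}\ \ u_n>0,\ \tau_n=\gamma_n;\qquad
\text{(C)}\ \ u_n>0,\ \tau_n=\gamma_n\wedge T^n.
\]
As in the theorems of \cite{P}, Scheme (C) is always considered under the condition
\begin{equation}\label{condC}
\gamma_n\,\pi(|y|>u_n)\longrightarrow0,
\end{equation}
which says that $\PP(T^n>\gamma_n)\to1$. In the three cases, $\tau_n$ is a stopping time of $Z^n$ and
\begin{equation}\label{theta}
\tau_n\le\gamma_n,\qquad \theta_n:=\E\{\tau_n\}/\gamma_n\longrightarrow1.
\end{equation}

Let $U_1,\bar Z_1,U_2,\bar Z_2,\ldots$ be independent. The $U_n$ have a common law on $\R^l$, centered and with identity covariance, and $\bar Z_n$ has the law of $Z^n_{\tau_n}$. Starting from a point $\bar X_0\in\R^d$, set
\[
\bar X_n=\bar X_{n-1}+\Delta_n(\bar X_{n-1}),\qquad
\Delta_n(x)=\gamma_nb(x)+\sqrt{\gamma_n}\,\sigma(x)U_n+\kappa(x)\bar Z_n.
\]
The empirical measures and the discrete generators are
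\[
\bar\nu_n=\frac1{H_n}\sum_{k=1}^n\eta_k\delta_{\bar X_{k-1}},\qquad
A_nf(x)=\frac{\E\{f(x+\Delta_n(x))\}-f(x)}{\gamma_n}.
\]

\subsection{Notations}

The letter $C$ stands for constants whose value may change, $\|\cdot\|$ for the operator norm and $[f]_r$ for the $r$-H\"older seminorm. The subscripts in $\CC_K^2$, $\CC_K^\infty$ and $\CC_0$ indicate compact support and vanishing at infinity. When the integrals make sense,
\[
m_r=\int|y|^r\pi(dy),\qquad v_h=\int_{h<|y|\le1}y\,\pi(dy),\qquad \bar v=\int_{|y|>1}y\,\pi(dy).
\]
An \emph{EQ-function} is a $\CC^2$ function $V:\R^d\to(0,\infty)$ that tends to infinity at infinity, with $|\nabla V|\le C\sqrt V$ and $D^2V$ bounded. Thus $\inf V>0$, $\sqrt V$ is Lipschitz and $\|D^2(V^p)\|\le CV^{p-1}$. For $p\ge1$, let $\lambda_p$ be the least nonnegative number such that $D^2(V^p)\le2p\lambda_pV^{p-1}I_d$ everywhere, and let
\[
d_p=2^{(2p-3)_+},\qquad e_1=0,\qquad e_p=[\sqrt V]_1^{2p-2}\quad(p>1).
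\]
For $p<1$, define $c_p$ by
\[
pc_p=[V^p]_{2p}\quad(p\le1/2),\qquad pc_p=[\nabla(V^p)]_{2p-1}\quad(p>1/2).
\]
The first seminorm is finite because $\sqrt V$ is Lipschitz. For the second one, if $2[\sqrt V]_1|z|\le\sqrt{V(x)}$, the gradients at $x$ and $x+z$ differ by at most $CV^{p-1}(x)|z|\le C|z|^{2p-1}$. Otherwise, each of them is bounded by $C|z|^{2p-1}$.

\subsection{Organization of the paper}

Section \ref{s2} contains the theorem and its comparison with \cite{P}. Tightness is proved in Section \ref{s3} and the limits are identified in Section \ref{s4}, which completes the proof. Section \ref{s5} is a complement on the additional condition for Scheme (C).

\section{Main result}\label{s2}

Let $a\in(0,1]$, $p>0$ and $q\in[0,1]$. The following assumptions are those of \cite{P}. The first two concern the L\'evy measure:
\[
\mathrm{(H^1_p)}:\ \int_{|y|>1}|y|^{2p}\pi(dy)<\infty,\qquad
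\mathrm{(H^2_q)}:\ \int_{|y|\le1}|y|^{2q}\pi(dy)<\infty.
\]
The third one involves the global drift\footnote{In the definition printed in \cite{P}, the first two cases overlap at $q=1/2$. We use the convention of the proofs there.}
\[
\tilde b=b\quad(p\le1/2<q),\qquad \tilde b=b-\kappa v_0\quad(p,q\le1/2),\qquad \tilde b=b+\kappa\bar v\quad(p>1/2).
\]

\begin{assS}
For some EQ-function $V$, the two conditions below hold.

1. \emph{Growth.} We have $|b|^2\le CV^a$ and
\[
\Tr(\sigma\sigma^*)+\|\kappa\|^{2(p\vee q)}\le CV^{p+a-1}\quad(p<1),\qquad
\Tr(\sigma\sigma^*)+\|\kappa\|^2\le CV^a\quad(p\ge1).
\]

2. \emph{Mean-reversion.} We have $\langle\nabla V,\tilde b\rangle+\phi\le\beta-\alpha V^a$ for some $\alpha>0$ and $\beta\in\R$, where
\[
\phi=\begin{cases}
0,& p<1,\ q>p,\\
c_pm_{2p}\|\kappa\|^{2p}V^{1-p},& p<1,\ q\le p,\\
d_p\lambda_p\bigl(\Tr(\sigma\sigma^*)+m_2\|\kappa\|^2+e_pm_{2p}\|\kappa\|^{2p}V^{1-p}\bigr),& p\ge1.
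\end{cases}
\]
\end{assS}

\begin{theorem}\label{main}
Assume $\mathrm{(H^1_p)}$, $\mathrm{(H^2_q)}$ and $\mathrm{(S_{a,p,q})}$, with $p+a-1>0$. Let $\E\{|U_1|^{2(p\vee1)}\}$ be finite and $(\eta_n/\gamma_n)$ be nonincreasing. Consider any of the three schemes. In the case of Scheme \textup{(C)} with $p>1/2$, assume also that
\begin{equation}\tag{M}\label{M}
\langle\nabla V,\kappa\bar v\rangle\ge-CV^a.
\end{equation}
Then the following assertions hold almost surely.
\begin{enumerate}
\item[\textup{(1)}] For every $r<p+a-1$, $\sup_n\bar\nu_n(V^r)<\infty$. In particular, $(\bar\nu_n)$ is tight.
\item[\textup{(2)}] If $\|\kappa(x)\|=o(|x|)$ at infinity, all weak limits of $(\bar\nu_n)$ are invariant for \eqref{sde}.
\item[\textup{(3)}] If in addition the invariant probability $\nu$ is unique, then $\bar\nu_n(f)\to\nu(f)$ whenever $f$ is continuous and $f=O(V^r)$ for some $r<p+a-1$.
\end{enumerate}
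\end{theorem}

\begin{remark}
Theorem 2 of \cite{P} corresponds to $r=p/2+a-1$, and Theorem 3 of \cite{P} to $r=p/s+a-1$ with $s\in(1,2]$. For the identification of the limits, both assume that $\Tr(\sigma\sigma^*)+\|\kappa\|^{2q}\le CV^r$. The second one also restricts $s$, the steps and the weights. None of these conditions is needed here.
\end{remark}

\begin{remark}
Condition \eqref{M} is not in \cite{P}. It holds automatically if $a=1$ or $\bar v=0$, so it only matters for Scheme (C) when $p>1/2$, $a<1$ and $\bar v\neq0$. In that case, Theorem 2(3) of \cite{P} is false as printed (Proposition \ref{counter}). Proposition \ref{repair} shows how to dispense with \eqref{M}, by a choice of the steps or by recentering the scheme.
\end{remark}

In Sections \ref{s3} and \ref{s4}, the assumptions of Theorem \ref{main} are in force. We set
\[
F=V^{p+a-1},
\]
a function that tends to infinity. Since $p+a-1-ap=(p-1)(1-a)$, we have $F\le CV^{ap}$ if $p<1$ and $V^{ap}\le CF$ if $p\ge1$. The growth assumption therefore gives, for every $p$,
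\begin{equation}\label{g1}
|b|^2+\Tr(\sigma\sigma^*)+\|\kappa\|^2\le CV^a\le CV.
\end{equation}
When $p<1$, it also gives
\begin{equation}\label{g2}
\Tr(\sigma\sigma^*)+\|\kappa\|^{2p}\le CF,\qquad\text{and}\qquad\|\kappa\|^{2p}=o(F)\ \text{ at infinity if }q>p.
\end{equation}

\section{Almost sure tightness of $(\bar\nu_n)$}\label{s3}

We first remove the weights. Let $\mu_n=\Gamma_n^{-1}\sum_{k\le n}\gamma_k\delta_{\bar X_{k-1}}$ and $\rho_k=\eta_k/\gamma_k$. Summation by parts gives
\[
H_n\bar\nu_n=\sum_{k<n}(\rho_k-\rho_{k+1})\Gamma_k\,\mu_k+\rho_n\Gamma_n\,\mu_n.
\]
Thus $\bar\nu_n$ is a convex combination of $\mu_1,\ldots,\mu_n$, in which the coefficient of each fixed $\mu_k$ tends to $0$. For every real function $g$, it follows that
\begin{equation}\label{weights}
\limsup_n\bar\nu_n(g)\le\limsup_n\mu_n(g).
\end{equation}
Assertion (1) of the theorem is then a consequence of the next result.

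\begin{prop}\label{tight}
Almost surely, $\sup_n\mu_n(V^r)<\infty$ for every $r<p+a-1$.
\end{prop}

The following lemma reduces it to a Lyapunov inequality.

\begin{lemma}\label{key}
Let $(G_n)$ and $(F_n)$ be adapted to a filtration $(\F_n)$, with $G_n\ge c>0$, $F_n\ge0$ and $G_0$ integrable. Suppose that, for some constant $\beta\ge0$ and all $n\ge1$,
\[
\E\{G_n|\F_{n-1}\}\le G_{n-1}+\gamma_n(\beta-F_{n-1}).
\]
Then, for every $s>1$,
\[
\sup_{n\ge1}\frac1{\Gamma_n}\sum_{k=1}^n\gamma_kF_{k-1}G_{k-1}^{1/s-1}<\infty\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Put $Y_n=G_n^{1/s}$ and $D_n=s^{-1}\gamma_nG_{n-1}^{1/s-1}(F_{n-1}-\beta)$. The function $t^{1/s}$ lies below its tangent at $G_{n-1}$, so
\[
\E\{Y_n^s|\F_{n-1}\}^{1/s}\le Y_{n-1}-D_n.
\]
Define
\[
Q_0=0,\qquad Q_n=(Q_{n-1}+D_n)_+,\qquad L_n=(Y_n+Q_n)^s.
\]
The variable $Q_n$ is $\F_{n-1}$-measurable. On $\{Q_n>0\}$, the conditional Minkowski inequality yields
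\[
\E\{L_n|\F_{n-1}\}^{1/s}\le Y_{n-1}-D_n+Q_n=L_{n-1}^{1/s}.
\]
On $\{Q_n=0\}$, we have $L_n=G_n$, while $G_{n-1}\le L_{n-1}$. In both cases,
\[
\E\{L_n|\F_{n-1}\}\le L_{n-1}+\beta\gamma_n.
\]
We conclude by the usual argument of Robbins and Siegmund \cite{RS}. The series $\sum\gamma_k\Gamma_k^{-s}$ converges, by comparison with $\int^\infty t^{-s}dt$, and $\Gamma_n^{-s}L_n+\beta\sum_{k>n}\gamma_k\Gamma_k^{-s}$ is a nonnegative supermartingale. It is a.s.\ bounded, hence
\[
\sum_{k\le n}D_k\le Q_n\le L_n^{1/s}=O(\Gamma_n)\qquad\text{a.s.}
\]
Since $\beta G_{k-1}^{1/s-1}\le\beta c^{1/s-1}$, this is the claim.
\end{proof}

\subsection{The Lyapunov inequality}

\begin{prop}\label{drift}
There are $\alpha',\beta'>0$ and $n_0$ such that $A_n(V^p)\le\beta'-\alpha'F$ on $\R^d$ for all $n>n_0$.
\end{prop}

We need one lemma on the noise and one on $V^p$. Let $h\in(0,1]$, and let $n$ be so large that $u_n\le h$ and $\gamma_n\le1$. Since $A_n$ only depends on laws, we may take $\bar Z_n=Z^n_{\tau_n}$, with $Z^n$ independent of $U_n$. Then
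\[
\bar Z_n=S+N,\qquad S=M_{\tau_n}-\tau_nv_h,
\]
where $N$ is the sum of the jumps of $Z^n$ of size greater than $h$ on $[0,\tau_n]$, and the martingale $M$ is the compensated sum of the other jumps. We write $\eps$ for any nonnegative quantity that depends on $(h,n)$, but not on $x$, and satisfies $\lim_{h\to0}\limsup_n\eps=0$. The constants $C$ do not depend on $(h,n,x)$.

\begin{lemma}\label{moments}
\textup{(i)} $\E\{S\}=-\gamma_n\theta_nv_h$. If $p>1/2$, then $\E\{\bar Z_n\}=\gamma_n\theta_n\bar v$.

\textup{(ii)} For $r\ge2$, $\E\{|S|^r\}\le\eps\gamma_n$.

\textup{(iii)} For $0<r\le2p$, $\E\{|N|^r\}\le\gamma_n\bigl(\int_{|y|>h}|y|^r\pi(dy)+\eps\bigr)$.
\end{lemma}

\begin{proof}
(i) Apply optional stopping to the martingales $M_t$ and $Z_t^n-t\bar v$.

(ii) Let $\delta_h=\int_{|y|\le h}|y|^2\pi(dy)$. The $i$th coordinate of $M_{\gamma_n}$ is centered, and its cumulant of order $j\ge2$ is $\gamma_n\int_{u_n<|y|\le h}y_i^j\,\pi(dy)$, of modulus at most $\gamma_n\delta_h$. Moments are polynomials in the cumulants, without constant term. Hence $\E\{|M_{\gamma_n}|^r\}\le C\gamma_n\delta_h$ for even $r$, and then for all $r\ge2$ because $|z|^r\le|z|^2+|z|^{2k}$ when $2k\ge r$. As $|M|^r$ is a submartingale, the bound also holds at time $\tau_n$. Finally, $|\tau_nv_h|^r\le\gamma_n^2|v_h|^r$.

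(iii) Let $\Lambda=\pi(|y|>h)$, which we may assume positive. The number $K$ of jumps greater than $h$ on $[0,\gamma_n]$ is Poisson with mean $\Lambda\gamma_n$. Given $K$, these jumps $J_i$ have the law $\Lambda^{-1}1_{\{|y|>h\}}\pi(dy)$. From $|N|^r\le K^r\sum_{i\le K}|J_i|^r$ we get $\E\{|N|^r\}\le\E\{K^{r+1}\}\E\{|J_1|^r\}$. For fixed $h$, $\E\{K^{r+1}\}=\Lambda\gamma_n+O(\gamma_n^2)$.
\end{proof}

\begin{lemma}\label{taylor}
Let $x,z,w\in\R^d$. If $p\ge1$, then
\begin{equation}\label{t1}
V^p(x+z)-V^p(x)\le\langle\nabla(V^p)(x),z\rangle+pd_p\lambda_p\bigl(V^{p-1}(x)|z|^2+e_p|z|^{2p}\bigr).
\end{equation}
If $p<1$, then
\begin{equation}\label{t2}
V^p(x+z+w)-V^p(x)\le\langle\nabla(V^p)(x),z+1_{\{p>1/2\}}w\rangle+CV^{p-1}(x)|z|^2+pc_p|w|^{2p}.
\end{equation}
\end{lemma}

\begin{proof}
If $p\ge1$, we have $\sqrt V\le\sqrt{V(x)}+[\sqrt V]_1|z|$ on the segment $[x,x+z]$. Hence $V^{p-1}\le d_p(V^{p-1}(x)+e_p|z|^{2p-2})$ there, and Taylor's formula gives \eqref{t1}.

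Let $p<1$ and $R(z)=V^p(x+z)-V^p(x)-\langle\nabla(V^p)(x),z\rangle$. By concavity of $t^p$,
\begin{equation}\label{conc}
R(z)\le pV^{p-1}(x)\bigl(V(x+z)-V(x)-\langle\nabla V(x),z\rangle\bigr)\le CV^{p-1}(x)|z|^2.
\end{equation}
If $p\le1/2$, it remains to add the inequality $V^p(x+z+w)-V^p(x+z)\le pc_p|w|^{2p}$. If $p>1/2$, we must bound $R(z+w)$. Define $\delta>0$ by $(1+\delta)^{2p}=2p$. When $|z|\le\delta|w|$, integrating the H\"older bound on $\nabla(V^p)$ along a segment gives
\[
R(z+w)\le\tfrac12c_p|z+w|^{2p}\le pc_p|w|^{2p}.
\]
Otherwise $|z+w|\le(1+1/\delta)|z|$, and we apply \eqref{conc} to $z+w$.
\end{proof}

\subsection{Proof of Proposition \ref{drift}}

Let $o_h(F)$ denote any continuous function of $x$ that is $o(F)$ at infinity and that may depend on $h$, but not on $n$. We shall prove that
\begin{equation}\label{goal}
A_n(V^p)\le pV^{p-1}\bigl(\langle\nabla V,\tilde b\rangle+\phi\bigr)+\eps F+o_h(F).
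\end{equation}
This suffices. Indeed, $V^{p-1}=o(F)$, so by mean-reversion the right-hand side is at most $(\eps-p\alpha)F+o_h(F)$. We then choose $h$ and $n_0$ such that $\eps\le p\alpha/3$ for $n>n_0$, and $\beta'$ such that $o_h(F)\le\beta'+p\alpha F/3$.

Write $\Delta_n=z+w$, with
\[
z=\gamma_nb+\sqrt{\gamma_n}\,\sigma U_n+\kappa S,\qquad w=\kappa N.
\]
We apply \eqref{t2} to $(z,w)$ if $p<1$, and \eqref{t1} to $\Delta_n$ if $p\ge1$. We take expectations, divide by $\gamma_n$, and compare the terms with those of \eqref{goal}.

\medskip\noindent\textbf{The linear term.} If $p>1/2$, Lemma \ref{moments}(i) gives
\begin{equation}\label{bias}
\gamma_n^{-1}\E\{\Delta_n\}=\tilde b-(1-\theta_n)\kappa\bar v.
\end{equation}
The last term vanishes for Schemes (A) and (B). For Scheme (C), it contributes at most $C(1-\theta_n)F=\eps F$, by \eqref{M}. This is the only use of that condition.

If $p\le1/2$, then $\gamma_n^{-1}\E\{z\}=\tilde b+\kappa(v-\theta_nv_h)$, with $v=v_0$ if $q\le1/2$ and $v=0$ otherwise. Since $\|\kappa\|\le C\sqrt V$, the last term contributes at most
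\[
C|v-\theta_nv_h|\,V^{p-1/2}\|\kappa\|\le C|v-\theta_nv_h|\,\|\kappa\|^{2p}.
\]
By \eqref{g2}, this is at most $o_h(F)$ if $q>p$. If $q\le p$, then $v_h\to v$ as $h\to0$, and it is at most $\eps F$.

\medskip\noindent\textbf{The remainder when $p<1$.} By \eqref{g1} and Lemma \ref{moments}(ii), for any $p$,
\begin{equation}\label{small}
\E\{|\gamma_nb+\kappa S|^r\}\le\eps\gamma_nV^{ar/2}\qquad(r\ge2).
\end{equation}
With \eqref{g2}, this yields
\[
\gamma_n^{-1}V^{p-1}\E\{|z|^2\}\le CV^{p-1}F+\eps F=o_h(F)+\eps F.
\]
By Lemma \ref{moments}(iii) and \eqref{g2},
\[
\gamma_n^{-1}pc_p\E\{|w|^{2p}\}\le pc_p\|\kappa\|^{2p}\int_{|y|>h}|y|^{2p}\pi(dy)+\eps F.
\]
The first term on the right is at most $pV^{p-1}\phi$ if $q\le p$, and it is $o_h(F)$ if $q>p$.

\medskip\noindent\textbf{The remainder when $p\ge1$.} As $U_n$ is centered and independent of $w$,
\[
\E\{|\sqrt{\gamma_n}\,\sigma U_n+w|^2\}=\gamma_n\Tr(\sigma\sigma^*)+\E\{|w|^2\}.
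\]
If $p>1$, we also have $\E\{|\sqrt{\gamma_n}\,\sigma U_n|^{2p}\}\le C\gamma_n^pV^{ap}=\eps\gamma_nV^{ap}$. Minkowski's inequality, with \eqref{g1}, \eqref{small} and Lemma \ref{moments}(iii), now gives
\begin{align*}
\gamma_n^{-1}\E\{|\Delta_n|^2\}&\le\Tr(\sigma\sigma^*)+m_2\|\kappa\|^2+\eps V^a,\\
\gamma_n^{-1}\E\{|\Delta_n|^{2p}\}&\le m_{2p}\|\kappa\|^{2p}+\eps V^{ap}\qquad(p>1).
\end{align*}
Since $V^{ap}\le CF$ and $e_1=0$, the remainder in \eqref{t1} contributes at most $pV^{p-1}\phi+\eps F$. This proves \eqref{goal}.\qed

\subsection{Proof of Proposition \ref{tight}}

The first $n_0$ terms do not affect the conclusion, so by the Markov property we may start the chain at time $n_0$ from a fixed point. By Proposition \ref{drift}, Lemma \ref{key} applies to $G_n=V^p(\bar X_n)$ and $F_n=\alpha'F(\bar X_n)$. It shows that $\mu_n(V^{p/s+a-1})$ is a.s.\ bounded. Let $s$ decrease to $1$ along a sequence.\qed

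\section{Identification of the weak limits of $(\bar\nu_n)$}\label{s4}

We use the Echeverr\'ia--Weiss criterion in the following form.
\begin{quote}\itshape
If $A$ maps $\CC_K^2$ into $\CC_0$, then every probability $\nu$ such that $\nu(Af)=0$ for all $f\in\CC_K^2$ is invariant for \eqref{sde}.
\end{quote}
Indeed, $A$ satisfies the positive maximum principle on a dense subalgebra of $\CC_0$, so \cite[Chapter 4, Theorem 9.17]{EK} provides a stationary solution of the martingale problem with marginal $\nu$. By \cite{K}, it has a modification that is a weak solution of \eqref{sde}, explosion being excluded by linear growth. The main point is therefore the following.

\begin{prop}\label{ident}
For every $f\in\CC_K^\infty$, $\bar\nu_n(Af)\to0$ a.s.
\end{prop}

\subsection{Proof of Proposition \ref{ident}}

\begin{lemma}\label{gen}
If $f\in\CC_K^\infty$, then $A_nf\to Af$ uniformly on compact sets, and $\sup_n\|A_nf\|_\infty<\infty$.
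\end{lemma}

\begin{proof}
Stopping the martingale $e^{i\langle\zeta,Z_t^n\rangle}-\psi_n(\zeta)\int_0^te^{i\langle\zeta,Z_r^n\rangle}dr$ at $\tau_n$ gives
\begin{equation}\label{cf}
\frac{\E\{e^{i\langle\zeta,\bar Z_n\rangle}\}-1}{\gamma_n}
=\psi_n(\zeta)\,\E\Bigl\{\frac1{\gamma_n}\int_0^{\tau_n}e^{i\langle\zeta,Z_t^n\rangle}dt\Bigr\}.
\end{equation}
The last expectation has modulus at most $1$, and it differs from $\gamma_n^{-1}\int_0^{\gamma_n}e^{t\psi_n(\zeta)}dt$ by at most $1-\theta_n$. Moreover $|\psi_n(\zeta)|\le C(1+|\zeta|^2)$ and $\psi_n\to\psi$ locally uniformly. Hence \eqref{cf} is bounded by $C(1+|\zeta|^2)$ and tends to $\psi(\zeta)$ locally uniformly. By Taylor's formula, the same holds with $\sqrt{\gamma_n}\,U_n$ in place of $\bar Z_n$, the limit being $-|\zeta|^2/2$.

The characteristic function of $\Delta_n(x)$ is a product of three factors of modulus at most $1$. Using $z_1z_2z_3-1=(z_1-1)+z_1(z_2-1)+z_1z_2(z_3-1)$, we obtain
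\[
\Psi_n(x,\xi):=\frac{\E\{e^{i\langle\xi,\Delta_n(x)\rangle}\}-1}{\gamma_n}\longrightarrow
\Psi(x,\xi):=i\langle\xi,b(x)\rangle-\tfrac12|\sigma^*(x)\xi|^2+\psi(\kappa^*(x)\xi).
\]
For $x$ in a compact set $K$, the convergence is uniform in $x$ and $|\Psi_n|\le C_K(1+|\xi|^2)$. Write $f(x)=\int e^{i\langle\xi,x\rangle}\hat f(\xi)\,d\xi$, with $\hat f$ rapidly decreasing. Then
\[
A_nf(x)=\int e^{i\langle\xi,x\rangle}\Psi_n(x,\xi)\hat f(\xi)\,d\xi,
\]
and the same formula with $\Psi$ is the classical representation of $Af$ by its symbol. By dominated convergence, $A_nf\to Af$ uniformly on $K$, and the $A_nf$ are uniformly bounded there.

Now let $f$ vanish outside the ball of radius $R\ge1$, and let $|x|>2R$. Then $f(x)=0$, and $f(x+\Delta_n(x))\ne0$ requires $|\Delta_n(x)|\ge|x|/2$. By linear growth, this implies $\gamma_n+\sqrt{\gamma_n}|U_n|+|\bar Z_n|\ge c$, with $c>0$ independent of $x$ and $n$. Fix a small $h$. By Lemma \ref{moments}(ii), this event has probability at most
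\[
\PP(N\ne0)+c^{-2}\E\{(\gamma_n+\sqrt{\gamma_n}|U_n|+|S|)^2\}=O(\gamma_n).
\]
So the $A_nf$ are also uniformly bounded on $\{|x|>2R\}$.
\end{proof}

We turn to the proposition. The sequence
\[
f(\bar X_n)-f(\bar X_0)-\sum_{k\le n}\gamma_kA_kf(\bar X_{k-1})
\]
is a martingale. By Lemma \ref{gen} applied to $f$ and $f^2$, the variance of its $k$th increment is at most
\[
\E\{(f(\bar X_k)-f(\bar X_{k-1}))^2\}=\gamma_k\E\{(A_k(f^2)-2fA_kf)(\bar X_{k-1})\}\le C\gamma_k.
\]
Since $\sum\gamma_k\Gamma_k^{-2}<\infty$ and $f$ is bounded, the strong law for square integrable martingales gives $\Gamma_n^{-1}\sum_{k\le n}\gamma_kA_kf(\bar X_{k-1})\to0$ a.s. By Lemma \ref{gen} again, for every compact set $K$,
\[
\limsup_n|\mu_n(Af)|\le\limsup_n\frac1{\Gamma_n}\sum_{k\le n}\gamma_k|Af-A_kf|(\bar X_{k-1})\le C\sup_n\mu_n(K^c),
\]
with $C$ independent of $K$. The sequence $(\mu_n)$ is a.s.\ tight by Proposition \ref{tight}, so $\mu_n(Af)\to0$ a.s. We conclude by \eqref{weights} with $g=\pm Af$.\qed

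\subsection{End of the proof of Theorem \ref{main}}

Assume that $\|\kappa(x)\|=o(|x|)$, and let $f\in\CC_K^2$ vanish outside the ball of radius $R\ge1$. The function $Af$ is continuous, and for $|x|>2R$,
\[
|Af(x)|\le\|f\|_\infty\,\pi\bigl(\{y:2\|\kappa(x)\||y|\ge|x|\}\bigr).
\]
Hence $Af\in\CC_0$. Together with Taylor's formula on $\{|x|\le2R\}$, this also gives $\|Af\|_\infty\le C_R\|f\|_{\CC^2}$.

Choose a countable set $\mathcal D\subset\CC_K^\infty$ such that each $f\in\CC_K^2$ is the $\CC^2$-limit of a sequence in $\mathcal D$ supported in a fixed ball. By Proposition \ref{ident}, almost surely, every weak limit $\nu$ of $(\bar\nu_n)$ satisfies $\nu(Af)=0$ for all $f\in\mathcal D$, hence for all $f\in\CC_K^2$. The criterion gives (2).

If the invariant probability $\nu$ is unique, (1) and (2) show that $\bar\nu_n\to\nu$ weakly. When $f=O(V^r)$ with $r<p+a-1$, assertion (1) with an exponent in $(r\vee0,p+a-1)$ makes $f$ uniformly integrable for $(\bar\nu_n)$. This gives (3).\qed

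\section{The additional condition for Scheme (C)}\label{s5}

The proof in \cite{P} for Scheme (A) uses the fact that $\bar Z_n-\gamma_n\bar v$ is centered when $p>1/2$. Stopping at the first jump destroys this property and produces the bias in \eqref{bias}. The bias tends to $0$, but far from the origin it can exceed a weak restoring force.

\begin{prop}\label{counter}
There are data satisfying all the assumptions of \cite[Theorem 2(3)]{P} for which the empirical measures of Scheme \textup{(C)} are, with positive probability, not tight.
\end{prop}

\begin{proof}
Take $d=l=1$, $\sigma=0$, $\kappa=1$, $U_1$ Gaussian, $V(x)=1+x^2$, $(a,p,q)=(1/4,2,1)$ and
\[
b(x)=1-xV(x)^{-3/4},\qquad\pi(dy)=\tfrac12\delta_{-2}(dy)+y^{-2}1_{(0,1]}(y)\,dy.
\]
Then $\bar v=-1$, $\tilde b(x)=-xV(x)^{-3/4}$ and $V'\tilde b\le2-2V^{1/4}$. The functions $b$, $\kappa$ and $\phi$ are bounded and $p/2+a-1=1/4$. Thus all the assumptions on the equation hold. Take $\gamma_n=\eta_n=n^{-1/2}$ and $u_n=(n^{3/8}+1/2)^{-1}$. Then $\pi(|y|>u_n)=n^{3/8}$, so \eqref{condC} holds.

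Let $\Sigma_n=\sum_{k\le n}(\gamma_k+\bar Z_k)$. By Lemma \ref{moments}, the $k$th term has variance $O(k^{-1/2})$ and mean
\[
\gamma_k-\E\{\tau_k\}=k^{-1/2}-k^{-3/8}\bigl(1-e^{-k^{-1/8}}\bigr)\sim\tfrac12k^{-5/8}.
\]
Since $\sum k^{-1/2}k^{-3/4}<\infty$, Kolmogorov's strong law gives $\Sigma_n\sim\frac43n^{3/8}$ a.s. As $\sum_{k\le n}k^{-11/16}=O(n^{5/16})$, it follows that
\[
I:=\inf_{n\ge0}\Bigl(\Sigma_n-\sum_{k\le n}k^{-11/16}-(n+1)^{3/8}\Bigr)>-\infty\qquad\text{a.s.}
\]
Choose a starting point $x_0$ with $\PP(x_0+I\ge0)>0$. We have
\[
\bar X_n=x_0+\Sigma_n+\sum_{k\le n}\gamma_k\tilde b(\bar X_{k-1}).
\]
Moreover $\tilde b(x)\ge-x^{-1/2}$ for $x>0$, so $\bar X_{k-1}\ge k^{3/8}$ implies $\gamma_k\tilde b(\bar X_{k-1})\ge-k^{-11/16}$. By induction, $\bar X_n\ge(n+1)^{3/8}$ for all $n$ on $\{x_0+I\ge0\}$. On this event, $\bar\nu_n(K)\to0$ for every compact set $K$.
\end{proof}

The defect can also be corrected in the algorithm, with no further assumption on the equation.

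\begin{prop}\label{repair}
For Scheme \textup{(C)} with $p>1/2$, Theorem \ref{main} holds without \eqref{M} in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $\sum_n\gamma_n^2\,\pi(|y|>u_n)<\infty$;
\item[\textup{(ii)}] the noise is recentered, that is, $\bar Z_n$ is given the law of $Z^n_{\tau_n}+(\gamma_n-\tau_n)\bar v$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Since $|\langle\nabla(V^p),\kappa\bar v\rangle|\le CV^p$, the proof of Proposition \ref{drift} gives
\[
A_n(V^p)\le C(1-\theta_n)V^p+\beta'-\alpha'F\qquad(n>n_0).
\]
We have $1-\theta_n\le\gamma_n\pi(|y|>u_n)$, so the products $P_n=\prod_{k\le n}(1+C\gamma_k(1-\theta_k))$ increase to a finite limit $P$. Lemma \ref{key} applies to $G_n=V^p(\bar X_n)/P_n$ and $F_n=\alpha'F(\bar X_n)/P$, and Proposition \ref{tight} follows. Section \ref{s4} is unchanged.

(ii) Include $(\gamma_n-\tau_n)\bar v$ in $S$. This term is $O(\gamma_n)$, so Lemma \ref{moments}(ii) still holds. It cancels the bias in \eqref{bias}, and it changes the left-hand side of \eqref{cf} by at most $(1-\theta_n)|\bar v||\zeta|$. The proofs of Sections \ref{s3} and \ref{s4} therefore apply.
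\end{proof}

\begin{remark}
Theorem 3(3) of \cite{P} asserts the existence of suitable steps and weights, and in this form it does not need \eqref{M}. Let $(u_n)$ decrease to $0$ and put $\Lambda_n=1+\pi(|y|>u_n)$. If some step sequence satisfies \eqref{condC}, then $B_n=\sum_{k\le n}\Lambda_k^{-1}\to\infty$. By the Abel--Dini theorem, the decreasing sequence $\gamma_n=\eta_n=(\Lambda_nB_n)^{-1}$ has an infinite sum and satisfies (i). It also satisfies \eqref{condC}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} \textsc{Bena\"im, M.} and \textsc{Hurth, T.} (2022). \emph{Markov Chains on Metric Spaces: A Short Course}. Springer, Cham.

\bibitem{EK} \textsc{Ethier, S. N.} and \textsc{Kurtz, T. G.} (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{K} \textsc{Kurtz, T. G.} (2011). Equivalence of stochastic equations and martingale problems. In \emph{Stochastic Analysis 2010} 113--130. Springer, Heidelberg.

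\bibitem{LP1} \textsc{Lamberton, D.} and \textsc{Pag\`es, G.} (2002). Recursive computation of the invariant distribution of a diffusion. \emph{Bernoulli} \textbf{8} 367--405.

\bibitem{LP2} \textsc{Lamberton, D.} and \textsc{Pag\`es, G.} (2003). Recursive computation of the invariant distribution of a diffusion: the case of a weakly mean reverting drift. \emph{Stoch. Dyn.} \textbf{3} 435--451.

\bibitem{L} \textsc{Lindley, D. V.} (1952). The theory of queues with a single server. \emph{Proc. Cambridge Philos. Soc.} \textbf{48} 277--289.

\bibitem{N} \textsc{Neely, M. J.} (2010). \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool.

\bibitem{PR1} \textsc{Pag\`es, G.} and \textsc{Rey, C.} (2017). Recursive computation of invariant distributions of Feller processes. arXiv:1703.04557.

\bibitem{PR2} \textsc{Pag\`es, G.} and \textsc{Rey, C.} (2017). Recursive computation of the invariant distributions of Feller processes: Revisited examples and new applications. arXiv:1712.04044.

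\bibitem{P} \textsc{Panloup, F.} (2008). Recursive computation of the invariant measure of a stochastic differential equation driven by a L\'evy process. \emph{Ann. Appl. Probab.} \textbf{18} 379--426.

\bibitem{RS} \textsc{Robbins, H.} and \textsc{Siegmund, D.} (1971). A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics} 233--257. Academic Press, New York.

\end{thebibliography}

\end{document}
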